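\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Spectral Weight and Edge Singularities in the Dynamical Charge Correlation Function of the Half-Filled Hubbard Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamical charge correlation function of the half-filled Hubbard chain is studied for arbitrary repulsion $U$ and any magnetic field below saturation. We calculate the spectral weight of two-holon excitations in the thermodynamic limit directly from the Bethe wave functions. This determines both the exponent and the amplitude of the edge singularity. The exponent is $2x+1/2$ when the two holons have equal momenta and $2x-1/2$ otherwise, where $x$ is the scaling dimension in the spin sector. These values replace those of Fujii and Kawakami. In zero field we obtain an explicit formula for the whole two-holon spectrum, and hence for the two-holon optical conductivity, at every $U$. It reduces to the sine-Gordon result at weak coupling and to the free-holon form at strong coupling.
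\end{abstract}
\maketitle

\section{Introduction}

Mott insulators in one dimension (1D) combine massive charge excitations, the holons, with massless spinons. Their charge dynamics is seen in optical absorption and in electron energy-loss spectra of compounds such as Sr$_2$CuO$_3$ \cite{Neudert}. The basic model is the half-filled Hubbard chain. Its energy levels are known exactly \cite{LiebWu,book}, but the distribution of spectral weight among them is much harder to find.

Fujii and Kawakami \cite{FK} observed that the two holons created by the density operator act on the spinons as mobile impurities. From the finite-size spectrum in a magnetic field they obtained a momentum-dependent scaling dimension $x$, and proposed the edge exponents $2x-1$ and $x-1$ in two ranges of momentum. They did not calculate the matrix elements.

These matrix elements have been found in two limits. At strong coupling one can use the factorized wave function \cite{SP}, and at weak coupling the sine-Gordon form factors \cite{KW,JGE}. By the latter method Controzzi and Essler \cite{CE} showed that the matrix element vanishes at the threshold, so that there is no divergence even in a field. For general $U$ in zero field, Pereira {\it et al.} \cite{Pereira} derived edge exponents from effective impurity models \cite{ISG}. They computed the line shape numerically, since the matrix elements were not available.

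In this paper we calculate {\it the two-holon spectral weight in the thermodynamic limit for all $U>0$ and all fields below saturation}. The main results are the weight (\ref{Z}), the edge singularities (\ref{edge})--(\ref{X2}) with their amplitudes, and the zero-field formula (\ref{Z0}). The algebraic step is an exact identity. The passage to large systems is made at the usual level of Bethe ansatz calculations: we drop exponentially small string deviations, use the Gaudin form of the norm, replace sums over roots by integrals, and extract a singularity from the states close to it. We do not give rigorous error bounds for these steps.

In \S~II we describe the excited states and derive their weight in a finite chain. In \S~III we take the thermodynamic limit, obtain the edge singularities and the zero-field spectrum, and compare with the known limits. We summarize in \S~IV.

\section{Charge Excitations and Their Matrix Elements}

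We consider $N$ electrons on a ring of $N$ sites, with $N$ even,
\begin{equation}
{\cal H}=-\sum_{j,\sigma}(c^\dagger_{j\sigma}c_{j+1\sigma}+{\rm h.c.})
+U\sum_j n_{j\uparrow}n_{j\downarrow}
-\frac h2\sum_j(n_{j\uparrow}-n_{j\downarrow}).
\end{equation}
We put $c=U/4$ and take $0<h<h_s=4\sqrt{1+c^2}-U$. Zero field will be reached as a limit. The correlation function is
\begin{equation}
D(q,\omega)=N\sum_\nu|\langle\nu|n_0-1|0\rangle|^2\,
\delta_{q,P_\nu-P_0}\,\delta(\omega-E_\nu+E_0).
\label{D}
\end{equation}

\subsection{Pair-breaking states at half-filling}

Introduce $d_j=c_{j\downarrow}$ and $e_j=(-1)^jc^\dagger_{j\uparrow}$. These fermions form a Hubbard chain with attraction $-U$ and an energy $(U+h)/2$ per particle, and $n_j-1=d_j^\dagger d_j-e_j^\dagger e_j$. The ground state is a singlet of the SU(2) symmetry which mixes $d$ and $e$, called $\eta$-spin \cite{book}. We may therefore replace $|\langle\nu|n_0-1|0\rangle|^2$ in (\ref{D}) by $2|\langle\nu|e_0^\dagger d_0|0\rangle|^2$.

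Only $\eta$-triplets contribute \cite{Pereira}. The $k$-$\Lambda$ string states of ref.~\cite{FK} are $\eta$-singlets. They have no weight, although in the thermodynamic limit they are degenerate with the triplets used below.

Let $n$ of the new fermions occupy the sites $y_1\le\dots\le y_n$. Call one species {\it marked}, and let its $M$ members stand in the places $l_1<\dots<l_M$. The Bethe wave function is \cite{book}
\begin{align}
\Psi={}&\frac1{\cal N}\sum_{P\in S_n}{\rm sgn}P\prod_j z_{Pj}^{\,y_j}
\sum_{R\in S_M}\prod_{\alpha<\alpha'}
\frac{\lambda_{R\alpha}-\lambda_{R\alpha'}+2ic}{\lambda_{R\alpha}-\lambda_{R\alpha'}}
\nonumber\\
&\times\prod_\alpha\prod_{j\ne l_\alpha}
\bigl[s_{Pj}-\lambda_{R\alpha}+ic\,{\rm sgn}(j-l_\alpha)\bigr].
\label{wf}
\end{align}
Here $s_j=(z_j-z_j^{-1})/2i$, and we choose ${\cal N}=(2ic)^M\prod_{\alpha<\alpha'}(\lambda_{\alpha\alpha'}^2+4c^2)$ with $\lambda_{\alpha\alpha'}=\lambda_\alpha-\lambda_{\alpha'}$. On the infinite chain this is an eigenfunction for all values of the parameters. For a bra we write $w,t,\mu$ in place of $z,s,\lambda$, and use (\ref{wf}) with $z^y\to w^{-y}$ and $c\to-c$.

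A bound pair with real rapidity $\lambda$ consists of the two values
\begin{equation}
z=b(\lambda)=\sqrt{1+(c-i\lambda)^2}-(c-i\lambda),\qquad z=a(\lambda)=1/\overline{b(\lambda)},
\end{equation}
for which $s=\lambda+ic$ and $s=\lambda-ic$, respectively. We have $|b|<1$. The pair carries momentum $p_0=2\arg b$ and energy $h-4\,{\rm Re}\,b$.

The ground state consists of $M$ pairs $\lambda_\alpha$, where $M$ is the number of down spins. A two-holon state has $M-1$ pairs $\mu_\beta$ and two unpaired $e$ particles, with $w_j=e^{ik_j}$ and $t_j=\sin k_j$ for $j=1,2$. In this convention the bottom of the holon band is at $k=0$. Define
\[
Q(u)=\prod_\alpha(u-\lambda_\alpha),\qquad
\tilde Q(u)=\prod_\beta(u-\mu_\beta),\qquad T(u)=(u-t_1)(u-t_2),
\]
and the counting functions
\begin{align}
2\pi Y(u)&=Np_0(u)+2\arg Q(u+2ic)-\pi,\nonumber\\
2\pi\tilde Y(u)&=Np_0(u)+2\arg[\tilde Q(u+2ic)T(u+ic)]-\pi,
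\label{count}
\end{align}
where the arguments vanish at $u=+\infty$. The Bethe equations \cite{book} then read
\begin{equation}
Y(\lambda_\alpha)=\alpha-1,\qquad \tilde Y(\mu_\beta)=\beta,\qquad
w_j^N=\frac{\tilde Q(t_j-ic)}{\tilde Q(t_j+ic)}.
\label{BA}
\end{equation}
Other choices of the integers $\beta$ describe additional spinon excitations.

\subsection{Matrix element for breaking a pair}

We need $F=\langle\tilde\Psi|e_0^\dagger d_0|\Psi\rangle$, with $e$ marked in the ket and $d$ marked in the bra. We use the method of residues \cite{Korepin,Slavnov} in the coordinate form of ref.~\cite{POK}. Related determinants are known for the $gl(2|1)$ models, which include the continuum Fermi gas \cite{HLPRS}. The result is
\begin{align}
F&=\Bigl(\prod_iz_i-\prod_jw_j\Bigr)\det\Bigl[\frac1{z_i-w_j}\Bigr]\,W,
\label{F}\\
W&=W_M\equiv\pm\,\Pi\,\det_{\alpha\ge2,\ \beta}L_{\alpha\beta},
\label{W}
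\end{align}
where
\begin{align}
\Pi&=\prod_{\alpha,\beta}(\lambda_\alpha-\mu_\beta)\,
\frac{\prod_{\alpha<\alpha'}\lambda_{\alpha\alpha'}(\lambda_{\alpha\alpha'}^2+4c^2)}
{\prod_{\beta<\beta'}\mu_{\beta\beta'}},\nonumber\\
L_{\alpha\beta}&=\sum_\pm\mathop{\rm Res}_{u=\lambda_\alpha\pm ic}
\frac{1}{(u-\mu_\beta)^2+c^2}\prod_{j=1}^n\frac{u-t_j}{u-s_j}.
\label{L}
\end{align}
The last product includes the members of all pairs.

We prove (\ref{W}) together with a companion formula. Let both states have $M$ pairs, with one unpaired $d$ particle $(z,s)$ in the ket and one unpaired $e$ particle $(w,t)$ in the bra. Then (\ref{F}) holds with
\begin{equation}
W=W'_M\equiv\pm\,\Pi\prod_\alpha[(s-\lambda_\alpha)^2+c^2]\,\det_{M\times M}L_{\alpha\beta}.
\label{Wp}
\end{equation}

Let us first keep all rapidities generic. We split the sum over positions according to the ordering of the particles and the origin. The sum over each gap is a geometric series, which we replace by its rational value. For periodic states this gives the matrix element on the ring, because the terms from the ends of the chain cancel \cite{POK}. A gap with $l$ particles beyond it has the ratio $\zeta^{\pm1}$, where $\zeta=\prod_{i\in I}z_i/\prod_{j\in J}w_j$ and $|I|=|J|=l$. It can produce a simple pole at $\zeta=1$.

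The terms of (\ref{wf}) in which $I$ fills the last (or first) $l$ places form a sum of products of two functions of the same type, with $l$ and $n-l$ particles. The residue is thus a combination of overlaps per site of $l$-particle eigenfunctions with equal momenta. Summation by parts is valid for our sums, so such an overlap vanishes when the energies differ. For $l\ge2$ they do differ at a generic point of $\zeta=1$. Only the poles at $z_i=w_j$ remain. Since $\sum_je_j^\dagger d_j$ is conserved, the same argument gives $F=0$ at $\prod z=\prod w$ for $n\ge2$.

As $F$ is also antisymmetric in the $z$'s and in the $w$'s, the function $W$ defined by (\ref{F}) is a symmetric Laurent polynomial in each set. The geometric sums are bounded as $z_i\to0,\infty$, and the factor in front of $W$ has nonzero limits there. By (\ref{wf}), $W$ therefore contains only the powers $z_i^{-M},\dots,z_i^{M}$. The same holds for $w_j$, with $M$ replaced by the number of $\mu$'s.

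The pole at $z_i=w_j$ comes from one particle far to the left or to the right. The two geometric series have opposite residues, so $W$ at $z_i=w_j$ is the left contribution minus the right one. We now impose the pair conditions. Removing an extreme particle from (\ref{wf}) leaves the wave function of the others, multiplied by
\begin{equation}
\begin{array}{ll}
Q(s\pm ic)&\mbox{for an unpaired unmarked particle on the right/left},\\[1mm]
-\prod_l(s_l-\lambda_1-ic)\prod_{\alpha>1}(\lambda_{1\alpha}+2ic)
&\mbox{for $b(\lambda_1)$, marked, on the right},\\[1mm]
+\prod_l(s_l-\lambda_1+ic)\prod_{\alpha>1}(\lambda_{1\alpha}-2ic)
&\mbox{for $a(\lambda_1)$, marked, on the left}.
\end{array}
\label{remove}
\end{equation}
Here $l$ runs over the unpaired particles. In the last two lines $\lambda_1$ is deleted and the partner becomes unpaired. Up to relabeling the pairs, no other removal of a marked particle contributes, since it contains a vanishing product $\prod_j(s_j-\lambda_\alpha\mp ic)$ over the remaining particles. In particular an unpaired particle can leave only as an unmarked one, and it is then marked in the other state.

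Applying (\ref{remove}) to the ket, and its version with $c\to-c$ to the bra, we obtain
\begin{align}
W_M\big|_{t_2=\lambda_1\pm ic}&=\tilde Q(\lambda_1)\prod_{\alpha>1}(\lambda_{1\alpha}\pm2ic)\;
W'_{M-1}\big|_{s=\lambda_1\mp ic,\;t=t_1},\label{R1}\\
W'_M\big|_{s=\mu_1\pm ic}&=(t-s)\,Q(\mu_1)\prod_{\beta>1}(\mu_{1\beta}\pm2ic)\;
W_M\big|_{t_1=t,\;t_2=\mu_1\mp ic},\label{R2}\\
W'_M\big|_{z=w}&=0\quad(M\ge1),\qquad W'_0=1.\label{R3}
\end{align}
The values $\lambda+ic$ and $\lambda-ic$ stand for the points $b(\lambda)$ and $a(\lambda)$. As a function of $w_2$, $W_M$ has $2M-1$ coefficients and is fixed at $2M$ points. As a function of $z$, $W'_M$ has $2M+1$ coefficients and is fixed at $2M+1$ points. The recursion thus determines both uniquely.

It remains to check the proposed expressions. The integrand in (\ref{L}) is $O(u^{-2})$ and is regular at $\mu_\beta\pm ic$. Hence the rows of $L$ add up to zero, if for (\ref{Wp}) we include an extra row made of the residues at $u=s$. It follows that both expressions are symmetric in the $\lambda$'s, and they are clearly symmetric in the $\mu$'s. Expression (\ref{W}) has degree at most $M-1$ in $t_2$. Expression (\ref{Wp}) is a polynomial of degree at most $M$ in $s$, because row $\alpha$ is $O(1/s)$ and has poles only at $s=\lambda_\alpha\pm ic$.

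At $t_2=\lambda_1\pm ic$ the determinant in (\ref{W}) becomes that of $W'_{M-1}$, and the ratio of the prefactors is the coefficient in (\ref{R1}). In (\ref{Wp}) we may trade the first row for the extra row. This row vanishes at $s=t$, which gives (\ref{R3}). At $s=\mu_1\pm ic$ its only nonzero entry is the first,
\[
(s-t)\prod_{\beta>1}\mu_{1\beta}(\mu_{1\beta}\pm2ic)\Big/\prod_\alpha[(s-\lambda_\alpha)^2+c^2],
\]
and expansion along the row gives (\ref{R2}). The overall signs depend only on $M$. This completes the proof.

\subsection{Spectral weight in the finite chain}

Pairs and $e$ particles scatter without reflection. The squared norm is then the squared amplitude of the well-separated waves times the Jacobian of the quantization conditions, up to exponentially small terms \cite{PT}. (See ref.~\cite{GK} for the general form proposed for the Hubbard model.) The amplitude is read from (\ref{remove}). The internal norm of a pair is
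\[
\frac{1+|b|^2}{1-|b|^2}=p_0'\,\frac{\varrho^2}{2c},\qquad \varrho=\tfrac12|b+b^{-1}| .
\]
Thus
\begin{equation}
\|\tilde\Psi\|^2=\tilde{\cal G}\,\prod_\beta\frac{\varrho(\mu_\beta)^2}{2c}
\prod_{\beta<\beta'}\mu_{\beta\beta'}^2(\mu_{\beta\beta'}^2+4c^2)\prod_{j=1,2}|\tilde Q(t_j+ic)|^2,
\label{norm}
\end{equation}
where $\tilde{\cal G}$ is the Jacobian of $2\pi$ times the quantum numbers in (\ref{BA}) with respect to $(\mu,k_1,k_2)$. The ground state has the same form without the last product, with a Jacobian ${\cal G}$.

To combine these formulas, set
\[
\varphi=\tilde Q/Q,\qquad r_\alpha=\mathop{\rm Res}_{\lambda_\alpha}\varphi,\qquad
V(u)=T(u+ic)\varphi(u+2ic).
\]
By (\ref{count}), the shift function is $f=\tilde Y-Y=\pi^{-1}\arg V$. We also use
\[
dm=\Bigl[\sum_\beta\delta(u-\mu_\beta)-\sum_\alpha\delta(u-\lambda_\alpha)\Bigr]du,\qquad
C=\left|\frac{\prod_{\alpha<\alpha'}\lambda_{\alpha\alpha'}\prod_{\beta<\beta'}\mu_{\beta\beta'}}
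{\prod_{\alpha,\beta}(\lambda_\alpha-\mu_\beta)}\right| .
\]
Note that $\int dm=-1$.

The Cauchy determinant in (\ref{F}) is a product of differences. By the identity $z-z'=2i(s-s')/(1+1/zz')$, two pairs with rapidities $u,u'$ contribute the modulus $4(u-u')^2|1-b\bar b'|^2/|1+bb'|^2$. A pair and a holon contribute $2|u-t_j+ic|\,|w_j-b|/|1+w_jb|$. Collecting these and the factors $|a-b|$ and $|w_1-w_2|$ gives
\begin{align}
\Bigl|\det\frac1{z_i-w_j}\Bigr|^2&=\sin^2\frac{k_1-k_2}2\;e^{\Phi}\,C^4
\prod_{j=1,2}|\varphi(t_j+ic)|^2\prod_{\rm all\ pairs}\varrho^2,
\label{cauchy}\\
\Phi&=\sum_{j=1,2}\int\ln\Bigl|\frac{w_j-b}{1+w_jb}\Bigr|^2dm
+\iint\ln\Bigl|\frac{1-b\bar b'}{1+bb'}\Bigr|^2dm\,dm',
\label{Phi}
\end{align}
where $b=b(u)$, $b'=b(u')$ and $dm'=dm(u')$.

Evaluating the residues in (\ref{L}), we have
\begin{equation}
cL_{\alpha\beta}=r_\alpha\,{\rm Im}\Bigl[\frac{V(\lambda_\alpha)}{\lambda_\alpha-\mu_\beta}
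-\frac{V(\lambda_\alpha)}{\lambda_\alpha-\mu_\beta+2ic}\Bigr]
=\sum_{\alpha'}\Xi_{\alpha\alpha'}\frac{r_{\alpha'}}{\lambda_{\alpha'}-\mu_\beta},
\label{L2}
\end{equation}
with
\[
\Xi_{\alpha\alpha'}=\delta_{\alpha\alpha'}{\rm Im}V(\lambda_\alpha)
-r_\alpha\,{\rm Im}\frac{T(\lambda_\alpha+ic)}{\lambda_{\alpha\alpha'}+2ic}.
\]
The second equality is the partial fraction expansion of $\varphi(u)/(u-\mu_\beta)$.

The $M-1$ vectors $r_\alpha/(\lambda_\alpha-\mu_\beta)$ span the subspace of vectors whose components sum to zero, and $\Xi$ maps this subspace into itself. Moreover $\Xi r=0$ and $\sum_\alpha r_\alpha=1$. The determinant of $\Xi$ on the subspace is therefore $\det(\Xi_{\alpha\alpha'}+r_\alpha)$, and
\begin{align}
\det_{\alpha\ge2,\,\beta}(cL_{\alpha\beta})&={\cal D}\,\prod_{\alpha=1}^M{\rm Im}V(\lambda_\alpha)\,
\det_{\alpha\ge2,\,\beta}\frac{r_\alpha}{\lambda_\alpha-\mu_\beta},
\label{detL}\\
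{\cal D}&=\det\Bigl[\delta_{\alpha\alpha'}+\frac{r_\alpha}{{\rm Im}V(\lambda_\alpha)}
\Bigl(1-{\rm Im}\frac{T(\lambda_\alpha+ic)}{\lambda_{\alpha\alpha'}+2ic}\Bigr)\Bigr].
\nonumber
\end{align}
The last determinant in (\ref{detL}) equals $\pm\prod\mu_{\beta\beta'}/\prod\lambda_{\alpha\alpha'}$.

We insert (\ref{cauchy}) and (\ref{detL}) into (\ref{F}), write ${\rm Im}V=|V|\sin\pi f$, and divide by the norms. The factors $\varrho$ and $\varphi(t_j+ic)$ cancel, and we arrive at
\begin{equation}
|\langle\nu|e_0^\dagger d_0|0\rangle|^2=\sin^2\frac q2\,\sin^2\frac{k_1-k_2}2\;
e^{\Phi-\iint\ln|u-u'+2ic|\,dm\,dm'}\;{\cal D}^2\;
\frac{C^2\prod_\alpha4\sin^2\pi f(\lambda_\alpha)}{{\cal G}\tilde{\cal G}}.
\label{finite}
\end{equation}
The weight has a {\it double zero at $k_1=k_2$}, for every $U$ and $h$.

\section{Edge Singularities and Line Shape}

\subsection{Finite-size scaling of the spectral weight}

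For $N\to\infty$ the pairs fill an interval $[-B,B]$ with the usual density $\sigma=Y'/N$. The boundary $B$ decreases from $\infty$ to $0$ as $h$ increases from $0$ to $h_s$. The root $\mu_\beta$ lies at $\lambda_{\beta+1}-f/N\sigma$, so that $dm\to d\bar f$. Here $\bar f$ equals $f$ on $[-B,B]$, $1$ to the left of this interval, and $0$ to the right. The relation $\pi f=\arg V$ becomes
\begin{equation}
f(u)+\int_{-\infty}^\infty\frac{du'}{2\pi}K(u-u')\bar f(u')=\frac1\pi\sum_{j=1,2}\arg(u-t_j+ic),
\qquad K(u)=\frac{4c}{u^2+4c^2}.
\label{shift}
\end{equation}
The measure $dm$ has point masses $-\delta_\pm$ at $\pm B$, and we define
\begin{equation}
\delta_+=f(B),\qquad\delta_-=1-f(-B),\qquad 2x=\delta_+^2+\delta_-^2 .
\end{equation}
This $x$ is the scaling dimension of ref.~\cite{FK}. Indeed, the standard relation between the shift function and the finite-size spectrum \cite{PWA} reads, in the notation used there, $\delta_\pm=[1-\sum_jn_c(k_j)]/2\xi_s\mp\xi_s\sum_jd_c(k_j)$.

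Since (\ref{shift}) is linear, the momentum and energy are sums of one-holon terms,
\begin{align}
q_c&=k_1+k_2+\int p_0\,dm=p(k_1)+p(k_2),\nonumber\\
\omega_c&=U-2\cos k_1-2\cos k_2-4\,{\rm Re}\int b\,dm=\varepsilon(k_1)+\varepsilon(k_2).
\end{align}
The Jacobians behave as
\begin{align*}
{\cal G}&\simeq\det(1+K/2\pi)\prod_\alpha2\pi Y'(\lambda_\alpha),\\
\tilde{\cal G}&\simeq N^2p'(k_1)p'(k_2)\det(1+K/2\pi)\prod_\beta2\pi\tilde Y'(\mu_\beta),
\end{align*}
with Fredholm determinants on $[-B,B]$. The anomalous power of $N$ comes from
\[
S=\frac{C^2\prod_\alpha4\sin^2\pi f(\lambda_\alpha)}
{\prod_\alpha2\pi Y'(\lambda_\alpha)\prod_\beta2\pi\tilde Y'(\mu_\beta)} .
\]
This is the ``discrete part'' familiar from the Bose gas and the XXZ chain \cite{Slavnov,KKMST1}. We evaluate it in the form needed here.

The function $\chi=|\varphi\sin\pi Y/\sin\pi\tilde Y|$ is smooth inside the interval, and tends to $\exp\int\ln|u-u'|\,dm'$. At the roots,
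\begin{equation}
r_\alpha=\frac{\chi\sin\pi f}{\pi Y'}\Big|_{\lambda_\alpha},\qquad
|\varphi'(\mu_\beta)|=\frac{\pi\tilde Y'\chi}{|\sin\pi f|}\Big|_{\mu_\beta}.
\label{roots}
\end{equation}
Since $C^2=\prod_\beta|\varphi'(\mu_\beta)|/\prod_\alpha|r_\alpha|$, we have exactly
\[
S=\exp\int\bigl(\ln\chi-\ln|2\sin\pi f|\bigr)\,dm .
\]
Because $\int_0^1\ln(2\sin\pi f)\,df=0$, the second term gives one factor for each boundary,
\[
\exp\int_0^\delta\pi f\cot\pi f\,df=(2\pi)^\delta\,\frac{G(1-\delta)}{G(1+\delta)},
\]
where $G$ is the Barnes function.

The first term gives $\iint\ln|u-u'|\,dm\,dm'$, apart from the self-interaction of the point masses. Measure the distance $y$ from a boundary in units of $1/N\sigma(B)$. The $\lambda$'s lie at $y=0,1,\dots$ and the $\mu$'s at $y=\delta,\delta+1,\dots$, so the factor $y^{-\delta}$ in $\chi$ must be replaced by $\Gamma(y+1-\delta)/\Gamma(y+1)$. The first $l$ roots of each kind contribute
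\[
\prod_{y=0}^{l-1}\frac{\Gamma(y+1)^2}{\Gamma(y+1+\delta)\Gamma(y+1-\delta)}
\simeq G(1+\delta)G(1-\delta)\,l^{-\delta^2}.
\]
On matching to the continuum at the distance $l/N\sigma(B)$, the self-interaction factor becomes $G(1+\delta)G(1-\delta)[N\sigma(B)]^{-\delta^2}$.

Finally, by (\ref{roots}), ${\cal D}$ tends to the Fredholm determinant $\det(1+{\cal K})$ on $[-B,B]$, with
\begin{equation}
{\cal K}(u,u')=\frac{\chi(u)}{\pi|V(u)|}\Bigl[1-{\rm Im}\frac{T(u+ic)}{u-u'+2ic}\Bigr]
\end{equation}
and $|V(u)|=|T(u+ic)|\exp\int\ln|u-u'+2ic|\,dm'$. For $\delta_\pm\ge1$ the end-point integrals are continued analytically in $\delta_\pm$.

We thus obtain
\begin{equation}
|\langle\nu|e_0^\dagger d_0|0\rangle|^2\simeq
\frac{Z(k_1,k_2)}{N^2p'(k_1)p'(k_2)}\Bigl(\frac{2\pi}N\Bigr)^{2x},
\end{equation}
with
\begin{align}
Z(k_1,k_2)={}&\sin^2\frac{q_c}2\,\sin^2\frac{k_1-k_2}2\,
\Bigl[\frac{\det(1+{\cal K})}{\det(1+K/2\pi)}\Bigr]^2
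\prod_\pm\frac{(2\pi)^{\delta_\pm}G(1-\delta_\pm)^2}{[2\pi\sigma(B)]^{\delta_\pm^2}}
\nonumber\\
&\times\exp\Bigl[\Phi+\iint{}'\,\ln\Bigl|\frac{u-u'}{u-u'+2ic}\Bigr|\,dm\,dm'\Bigr].
\label{Z}
\end{align}
The prime on the integral means that the two terms $\delta_\pm^2\ln0$ are omitted. Everything in (\ref{Z}) is fixed by the ground state and the linear equation (\ref{shift}).

For $B\to0$ the kernel ${\cal K}$ becomes of rank one, and $\det(1+{\cal K})\to1/{\rm Im}V(0)\ne0$. By analyticity the determinant can vanish only at exceptional parameter values, which we leave aside.

\subsection{Critical exponents and amplitudes}

We next add low-energy spinons by rearranging the integers $\beta$ near $\pm B$. To leading order this changes only $S$ in (\ref{finite}). We can therefore use the summation formula of Kitanine {\it et al.} \cite{KKMST2}. Consider all particle-hole rearrangements at one boundary that carry momentum $2\pi l/N$. Their total weight, relative to the unexcited state, is $\Gamma(l+\delta^2)/[l!\,\Gamma(\delta^2)]$, which behaves as $l^{\delta^2-1}/\Gamma(\delta^2)$.

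The powers of $N$ now cancel, and the singular part of $D$ is that of
\begin{align}
\int_{-\pi}^{\pi}\frac{dk_1dk_2}{2\pi}\,Z\int_0^\infty\prod_\pm
\frac{\kappa_\pm^{\delta_\pm^2-1}d\kappa_\pm}{\Gamma(\delta_\pm^2)}\;
&\delta(q-q_c-\kappa_++\kappa_-)\nonumber\\
&\times\delta\bigl(\omega-\omega_c-v_s(\kappa_++\kappa_-)\bigr).
\label{conv}
\end{align}
Here $v_s$ is the spinon velocity and momenta are taken modulo $2\pi$. The factor 2 from the $\eta$-spin rotation is absorbed by integrating over both orderings of $k_1$ and $k_2$.

Let $E(q)$ be the minimum of $\omega_c$ at $q_c=q$, and put $v=E'(q)$. In terms of the relative momentum $\rho=[p(k_1)-p(k_2)]/2$ we expand
\[
\omega_c\simeq E(q)+v(q_c-q)+\gamma(\rho-\rho_0)^2 .
\]
We take $\gamma>0$, which excludes the transition point between the two cases below. After the integration over $q_c$, energy conservation reads
\[
\omega-E=\gamma(\rho-\rho_0)^2+(v_s-v)\kappa_++(v_s+v)\kappa_- .
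\]
For $|v|<v_s$ the remaining integrals are Euler beta integrals, and give
\begin{equation}
D_{\rm sing}(q,\omega)\simeq
\frac{A\,[\omega-E(q)]^{X}}
{\Gamma(X+1)\,(v_s-v)^{\delta_+^2}(v_s+v)^{\delta_-^2}}\qquad(\omega>E).
\label{edge}
\end{equation}
For $|v|>v_s$ one spinon branch enters with the opposite sign, and the same power appears on both sides of the line. Replicas displaced by spinon backscattering are obtained by adding an integer to the right side of (\ref{shift}). The values of $X$ and $A$ depend on where the minimum lies.

\subsubsection{Edge with equal holon momenta}

When $\rho_0=0$, as happens at small $q$, the minimum lies on the zero of the weight. Write $Z=\hat Z\sin^2[(k_1-k_2)/2]\simeq\hat Z\rho^2/p'^2$. Using $dk_1dk_2=dq_c\,d\rho/p'^2$ and $\int d\rho\,\rho^2\delta(\epsilon-\gamma\rho^2)=\epsilon^{1/2}\gamma^{-3/2}$, we find
\begin{equation}
X=2x+\frac12,\qquad A=\frac{\hat Z(k,k)}{4\sqrt\pi\,p'(k)^4\,\gamma^{3/2}},
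\label{X1}
\end{equation}
where $2p(k)=q$. This replaces the exponent $x-1$ of ref.~\cite{FK}. Since $X\ge1/2$, {\it this edge does not diverge for any $U$ or $h$}.

The optical edge has $k_1=k_2=0$, so that $\delta_+=\delta_-$. As $h\to0$ the shifts vanish. As $h\to h_s$, eq.~(\ref{shift}) gives $\delta_\pm=\frac12\pm\pi^{-1}\sum_j\arctan(t_j/c)$. The optical exponent thus goes from $1/2$ in zero field to $1$ near saturation, for every $U$.

\subsubsection{Edge with unequal holon momenta}

When $\rho_0\ne0$, the two holons have different momenta but equal velocities, as noted for $h=0$ in ref.~\cite{Pereira}. The line used in ref.~\cite{FK}, with one holon at rest and the other moving, is not stationary in $\rho$ and so is not the edge. There are now two minima $\pm\rho_0$, at which $Z$ is finite. From $\int d\rho\,\delta(\epsilon-\gamma\rho^2)=(\gamma\epsilon)^{-1/2}$ we obtain
\begin{equation}
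X=2x-\frac12,\qquad A=\frac{Z(k_1,k_2)}{p'(k_1)p'(k_2)\sqrt{\pi\gamma}} .
\label{X2}
\end{equation}
This replaces the exponent $2x-1$. The edge diverges for $x<1/4$, and in particular in weak fields.

\subsection{Two-holon spectrum in zero field}

For $B\to\infty$, Fourier transformation of (\ref{shift}) gives
\begin{equation}
dm=-\sum_{j=1,2}\frac{du}{4c\cosh\vartheta_j},\qquad
\sin\pi f=\frac{\cosh(\theta/2)}{\sqrt{\cosh\vartheta_1\cosh\vartheta_2}},\qquad
|V|=\frac1\chi ,
\label{zero}
\end{equation}
where $\vartheta_j=\pi(u-t_j)/2c$ and $\theta=\pi(t_1-t_2)/2c$. The shifts $\delta_\pm$ are exponentially small in $B$, so the boundary factors in (\ref{Z}) tend to one. The spinon integrals in (\ref{conv}) collapse to $\kappa_\pm=0$. The two-holon states then carry a finite weight throughout their continuum,
\begin{equation}
D_2(q,\omega)=\int_{-\pi}^\pi\frac{dk_1dk_2}{2\pi}\,Z(k_1,k_2)\,
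\delta(q-q_c)\,\delta(\omega-\omega_c),
\label{D2}
\end{equation}
with the known dispersion \cite{book}
\begin{align*}
p(k)&=k-2\int_0^\infty\frac{d\tau}\tau\frac{J_0(\tau)\sin(\tau\sin k)}{1+e^{2c\tau}},\\
\varepsilon(k)&=\frac U2-2\cos k+4\int_0^\infty\frac{d\tau}\tau\frac{J_1(\tau)\cos(\tau\sin k)}{1+e^{2c\tau}} .
\end{align*}

The determinants can now be evaluated by the device used for spin chains in refs.~\cite{IKMT,KK}. Put $g(u)=(\pi/2c)/\sinh(\pi u/2c)$. For $u=\lambda_\alpha-\mu_\beta$ we have
\begin{equation}
\sum_{\beta'}\Bigl[\delta_{\beta\beta'}+\frac{K(\mu_{\beta\beta'})}{2\pi\tilde Y'(\mu_{\beta'})}\Bigr]
g(\lambda_\alpha-\mu_{\beta'})\simeq\frac1u-\frac{u-2c\cot\pi f(\lambda_\alpha)}{u^2+4c^2}.
\label{extract}
\end{equation}
To see this, write the sum as a principal-value integral plus the pole term $\frac12K(u)\cot\pi\tilde Y(\lambda_\alpha)$. The integral follows in Fourier space from $(1+e^{-2c|\tau|})\tanh c|\tau|=1-e^{-2c|\tau|}$. The cutoff at $\pm B$ matters only when $\lambda_\alpha$ is near $\pm B$. There $\cot\pi f$ is exponentially large, so the relative error vanishes as $B\to\infty$.

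By (\ref{L2}), the right side of (\ref{extract}) is $cL_{\alpha\beta}/[r_\alpha{\rm Im}V(\lambda_\alpha)]$. Taking determinants over $\alpha\ge2$ and comparing with (\ref{detL}), we get
\[
\frac{\cal D}{\det(1+K/2\pi)}=\frac1{{\rm Im}V(\lambda_1)}\,
\frac{\det g(\lambda_\alpha-\mu_\beta)}{\det(\lambda_\alpha-\mu_\beta)^{-1}} .
\]
Both determinants on the right are of Cauchy type. Their ratio is $\exp[\frac12\iint\ell(u-u')dm\,dm'+\int\ell(\lambda_1-u)dm]$, with $\ell(u)=-\ln[ug(u)]$. The identity
\begin{equation}
\int_{-\infty}^\infty\frac{d\vartheta'}{\pi\cosh\vartheta'}\ln|\sinh(\vartheta-\vartheta')|=\ln\cosh\vartheta
\label{lncosh}
\end{equation}
and (\ref{zero}) show that $\exp\int\ell(\lambda_1-u)dm=\pi\,{\rm Im}V(\lambda_1)/[2c\cosh(\theta/2)]$. Hence $\lambda_1$ drops out, as it must, and
\[
Z=\frac{\pi\sin^2(q_c/2)\sin^2[(k_1-k_2)/2]}{2c\cosh^2(\theta/2)}
\exp\Bigl[\Phi+\iint\ln\Bigl|\frac{\sinh[\pi(u-u')/2c]}{u-u'+2ic}\Bigr|dm\,dm'\Bigr].
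\]

For the double integral we use (\ref{lncosh}) together with
\[
\ln\cosh\frac{\pi u}{2c}=\int_0^\infty\frac{d\tau}\tau\frac{1-\cos\tau u}{\sinh c\tau},\qquad
\ln\frac{|u+2ic|}{2c}=\int_0^\infty\frac{d\tau}\tau e^{-2c\tau}(1-\cos\tau u).
\]
It equals $-\ln2c+\frac12[\Lambda(0)+\Lambda(\theta)]$, where
\[
\Lambda(\theta)=\int_0^\infty\frac{dy}y\Bigl[\frac1{\sinh y}-e^{-2y}
-\Bigl(\frac2{\sinh2y}-\frac{e^{-2y}}{\cosh^2y}\Bigr)\cos\frac{2y\theta}\pi\Bigr].
\]
A Mellin transform gives $\Lambda(0)=\ln2+4\eta'(0)-4\eta'(-1)$, where $\eta$ is the alternating zeta function. Thus $e^{\Lambda(0)}=2^{1/3}\pi^2e/A_G^{12}$, with Glaisher's constant $A_G=1.28243\ldots$.

For $\Phi$ we expand the logarithms in (\ref{Phi}) in powers of $b$, and use
\[
b(u)^l=l\int_0^\infty\frac{d\tau}{\tau}J_l(\tau)e^{-c\tau+i\tau u}.
\]
Let ${\rm cs}_l$ denote the cosine for odd $l$ and the sine for even $l$. Then
\begin{equation}
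\Phi=4\sum_{l=1}^\infty I_l\bigl[{\rm cs}_l(lk_1)+{\rm cs}_l(lk_2)-lI_l\bigr],\qquad
I_l=\sum_{j=1,2}\int_0^\infty\frac{d\tau}\tau
\frac{J_l(\tau)\,{\rm cs}_l(\tau\sin k_j)}{1+e^{U\tau/2}} .
\label{Phi0}
\end{equation}
The series converges exponentially. Collecting the factors, we obtain the zero-field weight
\begin{equation}
Z(k_1,k_2)=\frac{32\,C_0}{U^2}\,\sin^2\frac{q_c}2\,\sin^2\frac{k_1-k_2}2\;e^{\Phi-\Upsilon(\theta)},
\label{Z0}
\end{equation}
where $\theta=2\pi(\sin k_1-\sin k_2)/U$ and
\begin{align*}
C_0&=\frac{\pi^3e}{2^{8/3}A_G^{12}}=0.6708\ldots,\\
\Upsilon(\theta)&=\int_0^\infty\frac{dy}y\Bigl(1-\cos\frac{2y\theta}\pi\Bigr)
\Bigl[\frac1{\sinh2y}+\frac2{(1+e^{2y})^2}\Bigr].
\end{align*}
Equations (\ref{D2}), (\ref{Phi0}) and (\ref{Z0}) give the two-holon spectrum for all $q$, $\omega$ and $U$, with no undetermined constant.

By charge conservation the optical conductivity is $\lim_{q\to0}\pi\omega D/q^2$. Its two-holon part is
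\begin{equation}
\sigma_{\rm opt}^{(2)}(\omega)=\frac{4C_0\,\omega\sin^2k}{U^2\,\varepsilon'(k)\,p'(k)}\,
e^{\Phi-\Upsilon}\Big|_{k_1=-k_2=k},\qquad\omega=2\varepsilon(k),\quad0<k<\pi .
\end{equation}
Just above the optical gap $2\Delta=2\varepsilon(0)$, this gives the square-root onset with its amplitude,
\begin{equation}
\sigma_{\rm opt}^{(2)}(\omega)\simeq
\frac{8C_0\,\Delta\,e^{\Phi(0,0)}}{U^2\,p'(0)\,\varepsilon''(0)^{3/2}}\sqrt{\omega-2\Delta}.
\end{equation}

\subsection{Comparison with weak- and strong-coupling results}

Neither limit was used in the derivation, so both provide tests.

Let $c\to0$ with $k_j/c$ fixed. Large $l$ dominate (\ref{Phi0}), and $I_l\simeq\sum_j{\rm cs}_l(lk_j)/[l(1+e^{2cl})]$. Hence
\[
\Phi\simeq-2\ln c+\int_0^\infty\frac{dy}y\Bigl[\frac{1+\cos(2y\theta/\pi)}{\cosh^2y}-2e^{-2y}\Bigr].
\]
At $\theta=0$ the integral equals $8\eta'(-1)$. We substitute this into (\ref{Z0}), put $\theta_j=\pi k_j/2c$, and use
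\[
\ln\frac{\sinh(\theta/2)}{\theta/2}=2\int_0^\infty\frac{dy}y\,\frac{1-\cos(2y\theta/\pi)}{e^{4y}-1}.
\]
The result is
\begin{equation}
\frac{Z\,dk_1dk_2}{q_c^2}\to\frac{d\theta_1d\theta_2}4\tanh^2\frac\theta2\,
\exp\int_0^\infty\frac{dy}y\,\frac{e^{-y}[\cosh2y\,\cos(2y\theta/\pi)-1]}{\cosh y\,\sinh2y}.
\end{equation}
This is the two-soliton weight of the SU(2)-invariant sine-Gordon model \cite{KW,JGE}, {\it including its normalization}.

In a finite field, $\delta_\pm$ at the band bottom vanish as $c\to0$. This explains why the field theory of ref.~\cite{CE} finds a square root at small $q$ in any field. For the first replica one has $x\to\xi_s^2$, and (\ref{X1}) reproduces the exponent $\frac12+2\xi_s^2$ obtained there near $2k_F$.

For $U\to\infty$ both $\Phi$ and $\Upsilon$ vanish, and (\ref{Z0}) takes the free-fermion form of ref.~\cite{SP}. The $f$-sum rule fixes the total weight at given $q$ as $16\ln2\,\sin^2(q/2)/U^2$. The two-holon states carry the fraction $C_0/\ln2=0.968$ of it. In the factorized wave function, $\sqrt{C_0}=0.819$ plays the role of the overlap for inserting a singlet into the Heisenberg ground state, whose numerical estimate is about $0.82$ \cite{TSA}.

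\section{Summary}

We have calculated the two-holon spectral weight in the dynamical charge correlation function of the half-filled Hubbard chain from the Bethe wave functions. In a magnetic field the weight of each state contains the factor $N^{-2x}$, which confirms the picture of two mobile impurities and the scaling dimension of Fujii and Kawakami. The edge exponents, however, are $2x+1/2$ for equal holon momenta and $2x-1/2$ for unequal ones, and we have obtained the amplitude in both cases. In zero field the weight reduces to the explicit expression (\ref{Z0}), which connects the weak- and strong-coupling results at every $U$.

States with spinons of finite energy, or with four or more holons, add further weight that we have not calculated. Through the transformation of \S~II\,A, all the results apply also to the dynamical spin correlation function of the attractive Hubbard chain at any filling.

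\end{document}
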